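\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{introtheorem}{Theorem}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathscr{O}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\ebar}{{\bar\eta}}

\begin{document}
\title[Finite monodromy in families by spreading out]{Finite monodromy in families of stratified bundles\\ by spreading out}
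\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battiston proved that, over an uncountable algebraically closed field of positive characteristic, a family of stratified bundles with finite monodromy on the closed fibers has finite monodromy on the geometric generic fiber. We give a short proof of the precise form of her theorem. The finiteness, the identification of the generic monodromy group and the uniform bound on the closed fibers all follow from one observation: a horizontal basis stays horizontal when it is spread out.
\end{abstract}
\maketitle

\section{Introduction}

The $p$-curvature conjecture of Grothendieck and Katz asks whether a flat connection in characteristic zero becomes trivial on a finite \'etale cover as soon as almost all of its reductions are spanned by horizontal sections. Andr\'e \cite[Prop.~7.1.1]{And} and Hrushovski \cite{Hru} settled a version in which the primes are replaced by the closed points of a variety $S$ of characteristic zero. If the closed members of a family of flat connections over $S$ are isotrivial, that is, trivialized by finite \'etale covers, then so is the geometric generic member.

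In characteristic $p>0$ the same question can be put for stratified bundles. Esnault and Langer \cite[Cor.~4.3]{EL}, building on an example of Laszlo, found that the answer is negative over $\bar\F_2$. They obtained a positive answer for projective families with monodromy of order prime to $p$, over fields other than $\bar\F_p$ \cite[Thm.~7.2]{EL}. Battiston then gave a counterexample over every countable algebraically closed field of characteristic $p$ \cite[Prop.~5.1]{Bat}, and proved that there is none over larger fields:

\begin{introtheorem}[{\cite[Thm.~2]{Bat}}; see Corollary~\ref{cor}]\label{one}
Let $X\to S$ be a smooth morphism of varieties over an uncountable algebraically closed field $K$ of characteristic $p$, and let $\E$ be a stratified bundle on $X$ relative to $S$. If $\E_s$ is isotrivial for all closed points $s$ of a dense open $\tilde S\subset S$, then $\E_\ebar$ is isotrivial.
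\end{introtheorem}

The precise form of her result allows some countable fields and controls the monodromy groups, which we denote by $\pi(-)$:

\begin{introtheorem}[{\cite[Thm.~6.1]{Bat}}; see Theorem~\ref{main}]\label{two}
Replace uncountability by the assumption that the family comes from one over $S'$, a variety over an algebraically closed subfield $K'\subset K$, and that $k(S')$ embeds in $K$ over $K'$. Suppose that the fibers of $X\to S$ are geometrically connected. Then $\pi(\E_\ebar)$ is finite and is isomorphic to $\pi(\E_s)$ for some $s\in\tilde S(K)$, and $|\pi(\E_s)|$ is bounded on $\tilde S(K)$.
\end{introtheorem}

The purpose of this article is to simplify the proof. We keep Battiston's starting point, which is to descend the family and regard a suitable closed point $s$ of $S$ as a geometric generic point of $S'$. From there she compares $\E_s$ with $\E_\ebar$ by means of a base change lemma for Tannakian monodromy groups \cite[Lemma~3.4]{Bat}. That lemma involves an embedding of one algebraically closed field into the other, and rests on a fourfold characterization of the Picard--Vessiot torsor \cite[Lemma~3.2]{Bat}.

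We dispense with the base change lemma, the embedding and the characterization. We spread out a trivializing torsor together with a basis, and note that the infinitely many horizontality equations take care of themselves (Proposition~\ref{spread}). This gives Theorem~\ref{one} with no Tannakian theory. The resulting statement is symmetric in $s$ and $\ebar$, so each of the two monodromy groups is a subquotient of the other, and they are isomorphic. Applied to subvarieties of $S'$, the same statement gives the bound on $|\pi(\E_s)|$, for which the arXiv version of \cite{Bat} contains no separate argument.

Spreading out is a standard technique \cite[\S8]{EGA}, and it is applied to covers of the geometric generic fiber in \cite[Lemma~4.2]{Bat}. What we add is the remark that, used in both directions, it suffices for the whole theorem. A related argument of Totaro is discussed in Remark~\ref{totaro}.

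\begin{notation}
All fields have characteristic $p$, and $K$ is algebraically closed. Varieties are separated, integral and of finite type; connected schemes are nonempty. A \emph{geometric point} is a morphism from the spectrum of an arbitrary algebraically closed field. For a variety $S$ with function field $k(S)$, we write $\ebar$ for the geometric point $\Spec\overline{k(S)}\to S$. Results of \cite{Bat} are numbered as on arXiv.
\end{notation}

\section{Stratified bundles and their trivializations}

Let $X\to T$ be a smooth separated morphism of finite type between Noetherian schemes. An object $\E$ of $\Strat(X/T)$ is a vector bundle $E$ on $X$ whose $\Oh_X$-module structure is extended to an action of the ring $\D_{X/T}$ of relative differential operators. Given relative coordinates $x_1,\dots,x_d$, the ring $\D_{X/T}$ has the $\Oh_X$-basis $\partial^{(\alpha)}$, $\alpha\in\N^d$, with $\partial^{(\alpha)}x^\beta=\binom{\beta}{\alpha}x^{\beta-\alpha}$. A section is \emph{horizontal} if it is killed by $\partial^{(\alpha)}$ for all $\alpha\ne0$, and $\E$ is \emph{trivial} if it has a global basis of horizontal sections. Stratified bundles can be pulled back along \'etale maps $Y\to X$ and along base changes $a\colon T'\to T$. The latter pullback is denoted by $\E_a$.

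\begin{definition}
Let $G$ be a finite group. We call $\E$ \emph{$G$-trivial} if $h^*\E$ is trivial for some $G$-torsor $h\colon Y\to X$. The scheme $Y$ need not be connected.
\end{definition}

This property is preserved by any base change $T'\to T$. Moreover, $\E$ is isotrivial if and only if it is $G$-trivial for some $G$. Indeed, a finite \'etale cover can be given constant degree $n$ by repeating components, and is then dominated by the $\mathfrak S_n$-torsor of orderings of its fibers.

\section{The monodromy group}

This section is not needed for Theorem~\ref{one}. Let $X$ be a smooth variety over an algebraically closed field $k$. The fiber at a point $x\in X(k)$ makes $\Strat(X/k)$ a neutral Tannakian category \cite[\S VI.1]{Saa}. The \emph{monodromy group} $\pi(\E)\subset\GL(E_x)$ is the Tannaka group of the subcategory $\langle\E\rangle_\otimes$ generated by $\E$; its isomorphism class is independent of $x$. One calls $\E$ \emph{finite} if $\pi(\E)$ is finite. In that case $\pi(\E)$ is a constant group scheme by \cite[Cor.~12]{dS}, and we view it as an abstract group.

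All we need about $\pi(\E)$ is the following well-known dictionary (see \cite[Lemma~1.1]{EL} and \cite[Prop.~2.15]{Kin}). We recall the proof for completeness.

\begin{lemma}\label{dict}
Let $\E\in\Strat(X/k)$.
\begin{itemize}
\item[i)] If $\E$ is $G$-trivial, then $\pi(\E)$ is a subquotient of $G$.
\item[ii)] If $\E$ is finite, then $\E$ is $\pi(\E)$-trivial.
\end{itemize}
\end{lemma}

\begin{proof}
i) Replace the torsor $h\colon Y\to X$ by a connected component, and $G$ by its stabilizer. The stratified bundles trivialized by $h$ form a Tannakian subcategory. By Galois descent, taking horizontal sections over $Y$ identifies it with the category of representations of $G$. Hence $\pi(\E)$ is the image of $G$ in the representation attached to $\E$.

ii) Put $G=\pi(\E)$ and let $r$ be the rank of $\E$. The algebra $k^G$, with $G$ acting by right translations, corresponds to an algebra $\mathcal A$ in $\langle\E\rangle_\otimes$, on which $G$ acts through the left translations. The usual isomorphisms for the regular representation become isomorphisms $\mathcal A\otimes\mathcal A\simeq\prod_G\mathcal A$ and $\mathcal A\otimes\E\simeq\mathcal A^{\oplus r}$. The first says that $\Spec\mathcal A\to X$ is a $G$-torsor. The second says that it trivializes $\E$, since an \'etale algebra has only one stratification compatible with its multiplication.
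\end{proof}

\section{Families of isotrivial stratified bundles}

We use two general facts. Let $R$ be a Noetherian domain contained in a field $\Omega$, so that $\Omega$ is the filtered union of its finitely generated $R$-subalgebras $B$.
\begin{itemize}
\item[(a)] Every finite diagram of $\Omega$-schemes of finite type, or of vector bundles on them, comes from some $B$, compatibly with any part of it already given over $R$. If one of its arrows is finite, \'etale, surjective or an isomorphism, then the same holds over $B$ once $B$ is large enough \cite[8.5.2, 8.5.5, 8.8.2, 8.10.5, 17.7.8]{EGA}.
\item[(b)] For each $B$ there is a nonzero $u\in R$ such that every homomorphism from $R$ to an algebraically closed field that does not kill $u$ extends to $B$ \cite[Prop.~5.23]{AM}.
\end{itemize}

\begin{proposition}\label{spread}
Let $T$ be integral and $\E\in\Strat(X/T)$. Suppose that $\E_a$ is $G$-trivial for one geometric point $a$ over the generic point of $T$. Then there is a dense open $U\subset T$ such that $\E_b$ is $G$-trivial for every geometric point $b$ of $U$.
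\end{proposition}

\begin{proof}
We may take $T=\Spec R$, so that $a$ is an inclusion $R\subset\Omega$. Choose a $G$-torsor over $X_\Omega$ and a horizontal basis of the pullback of $\E_a$ to it. Ignoring the stratification, we can descend them by (a) to a $G$-torsor $h\colon Y\to X_B$ and a basis $e_1,\dots,e_r$ of $h^*E_B$, for some finitely generated $R$-algebra $B\subset\Omega$.

This basis is automatically horizontal. Let $M$ be the module of sections of $h^*E_B$ on an affine open of $Y$ with coordinates relative to $B$. As $Y$ is smooth over $B$, the module $M$ is flat over $B$, so $M\to M\otimes_B\Omega$ is injective. For $\alpha\neq0$ the element $\partial^{(\alpha)}e_i$ lies in the kernel, and is therefore zero.

Thus $\E_B$ is $G$-trivial. By (b), every geometric point $b$ of $U=\Spec R[1/u]$ factors through $\Spec B$, so $\E_b$ is a base change of $\E_B$.
\end{proof}

To apply the proposition we need closed points that are generic over a subfield. They have to be found inside $\tilde S$, which need not be defined over that subfield.

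\begin{lemma}\label{points}
Let $K'\subset K$ be algebraically closed and let $Z$ be a $K'$-variety of dimension $n\le\trdeg_{K'}K$. Then every nonempty open $W\subset Z_K$ has a $K$-point lying over the generic point of $Z$.
\end{lemma}

\begin{proof}
Since $Z_K$ is irreducible, we may take $Z$ affine. Choose a finite surjection $\nu\colon Z\to\A^n_{K'}$. Then $\nu(Z_K\setminus W)$ is closed of dimension less than $n$, so a nonzero $f\in K[x_1,\dots,x_n]$ vanishes on it. Let $t\in K^n$ have algebraically independent coordinates over $K'$. As $K'$ is infinite, $f(t+c)\ne0$ for some $c\in(K')^n$. Any $K$-point of $Z_K$ above $t+c$ belongs to $W$. It lies over the generic point of $Z$, because $t+c$ lies over the generic point of $\A^n_{K'}$ and $\nu$ is finite.
\end{proof}

\section{The main theorem}

Let $X\to S$ be a smooth morphism of $K$-varieties and $\E\in\Strat(X/S)$. A \emph{model} over an algebraically closed subfield $K'\subset K$ consists of a smooth morphism $X'\to S'$ of $K'$-varieties and an object $\E'\in\Strat(X'/S')$ that give back $X\to S$ and $\E$ on extending scalars to $K$. If $q\colon S\to S'$ is the projection, then $\E_a=\E'_{q\circ a}$ for every geometric point $a$ of $S$. Battiston's hypothesis on the model is
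\[
k(S')\ \text{embeds in}\ K\ \text{over}\ K', \tag{$*$}
\]
or equivalently $\dim S'\le\trdeg_{K'}K$.

\begin{theorem}\label{main}
Suppose that $X\to S$ has geometrically connected fibers and that there is a model satisfying $(*)$. Let $\tilde S\subset S$ be a dense open such that $\E_s$ is finite for all $s\in\tilde S(K)$. Then $\E_\ebar$ is finite, and $\pi(\E_\ebar)\simeq\pi(\E_s)$ for some $s\in\tilde S(K)$. Moreover:
\begin{itemize}
\item[i)] the orders $|\pi(\E_s)|$, for $s\in\tilde S(K)$, are bounded;
\item[ii)] if these orders are all prime to $p$, then so is $|\pi(\E_\ebar)|$;
\item[iii)] a property of groups shared by all these $\pi(\E_s)$ is also a property of $\pi(\E_\ebar)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Z\subset S'$ be a closed subvariety, and let $a$ be a geometric point of $S$ over the generic point of $Z$ such that $\E_a$ is finite. Apply Proposition~\ref{spread} to the restriction of $\E'$ over $Z$, with $G=\pi(\E_a)$. By Lemma~\ref{dict}, we obtain a dense open $U\subset Z$ such that
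\[
\pi(\E_b)\ \text{is a subquotient of}\ \pi(\E_a)\ \text{for all geometric points $b$ of $S$ over $U$.} \tag{$\dagger$}
\]
If $Z_K$ meets $\tilde S$, then Lemma~\ref{points} provides such a point $a$ in $\tilde S(K)$.

First take $Z=S'$, and choose $s\in\tilde S(K)$ over its generic point. The point $\ebar$ also lies over this generic point. By $(\dagger)$ with $(a,b)=(s,\ebar)$, the group $\pi(\E_\ebar)$ is a subquotient of $\pi(\E_s)$, and hence finite. By $(\dagger)$ with $(a,b)=(\ebar,s)$, the group $\pi(\E_s)$ is a subquotient of $\pi(\E_\ebar)$. The two groups therefore have the same order, and so are isomorphic. This also proves ii) and iii).

Suppose that i) fails. Choose a minimal closed subset $Z\subset S'$ such that $|\pi(\E_s)|$ is unbounded on the points of $\tilde S(K)$ over $Z$. Then $Z$ is irreducible and $Z_K$ meets $\tilde S$. The orders are bounded over a dense open $U\subset Z$ by $(\dagger)$, and over $Z\setminus U$ by minimality. This is a contradiction.
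\end{proof}

\begin{corollary}\label{cor}
If $K$ is uncountable, there is always a model satisfying $(*)$. Furthermore, Theorem~\ref{one} holds, with no connectedness assumption on the fibers.
\end{corollary}

\begin{proof}
The first assertion is Battiston's countability argument \cite[Cor.~6.2]{Bat}. Cover $X$ by finitely many affine opens, each with relative coordinates and a basis of $E$. These data, together with $X\to S$ and $E$, are defined over a finitely generated subfield of $K$. The countably many matrices of the operators $\partial^{(\alpha)}$ in these bases are then defined over a countable algebraically closed subfield $K'$. By the Leibniz rule the action of $\D_{X'/S'}$ on $E=E'\otimes_{K'}K$ preserves $E'$, so we have a model over $K'$. It satisfies $(*)$ because $\trdeg_{K'}K$ is infinite.

In the situation of Theorem~\ref{one}, Lemma~\ref{points} gives $s\in\tilde S(K)$ over the generic point of $S'$. The bundle $\E_s$ is $G$-trivial for some $G$. By Proposition~\ref{spread} applied to $\E'$, so is $\E_\ebar$.
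\end{proof}

\begin{remark}\label{totaro}
An argument of Totaro, recorded in \cite[Lemma~2.1]{Via}, identifies a very general fiber with the geometric generic fiber by an abstract field isomorphism $K\simeq\overline{k(S)}$ over $k(S')$. For uncountable $K$ this can also be used to compare $\E_s$ with $\E_\ebar$. It does not replace Proposition~\ref{spread} in Theorem~\ref{main}. No such isomorphism exists when $\trdeg_{K'}K$ is finite and $\dim S>0$, and the bound in i) requires passing from a generic point to a neighborhood of it.
\end{remark}

\end{document}
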